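\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Fbar}{\overline{\mathbb F}_p}

\title[A semistable Belyi theorem for surfaces]
{A semistable Belyi theorem for surfaces in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

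\begin{document}

\begin{abstract}
Let $E$ be any elliptic curve over $\Fbar$. We prove that every smooth projective surface over $\Fbar$ is dominated, with degree $4$, by a surface $S$ that has a semistable fibration
$$
 f:S\longrightarrow E
$$
with exactly one singular fiber. Thus a single base serves for all surfaces, and it has the smallest logarithmic degree $2b-2+s=1$ that the Arakelov inequality allows. For odd $p$ we obtain a Belyi theorem: a surface in characteristic $p$ is birationally defined over $\Fbar$ if and only if it is birational to a finite quotient of such a fibered surface. The construction works in every dimension. For odd $p$ we also show that every surface over $\Fbar$ has a double cover fibered over $\PP^1$ with four singular fibers of multiplicities at most $2$, and that $2$ cannot be lowered. As an application, the Tate conjecture for surfaces over finite fields reduces to semistable Jacobians over one elliptic curve with one place of bad reduction.
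\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth projective curve of genus $b$ over an algebraically closed field, and let $\Sigma\subset C$ be a set of $s$ points. Consider a relatively minimal non-isotrivial semistable fibration $f:S\to C$ of genus $g\ge2$ that is smooth over $C-\Sigma$. Inequalities of Arakelov type bound the invariants of $f$ by a multiple of
\begin{equation}\label{eq:logdeg}
 \deg\Omega^1_C(\log\Sigma)=2b-2+s.
\end{equation}
They are due to Arakelov in characteristic zero \cite{Arakelov}, and to Szpiro in characteristic $p$ when the Kodaira--Spencer class is nonzero \cite{Szpiro1979,Szpiro1981}. They force the integer \eqref{eq:logdeg} to be positive. Together with rigidity, they show that $(C,\Sigma)$ carries only finitely many such fibrations of each genus.

Much work has gone into showing that $S$ is special when \eqref{eq:logdeg} is small. For $C=\PP^1$ over $\mathbb C$, Beauville proved $s\ge4$ \cite{Beauville}, and Tan and Liu improved this to $s\ge5$ \cite{Tan,Liu}. One needs $s\ge6$ if $S$ is not ruled, by Tan--Tu--Zamora \cite{TTZ}, and $s\ge7$ if $S$ is of general type, by Lu--Tan--Zuo \cite{LTZ}. In characteristic $p$, Nguyen proved $s\ge4$ and showed that equality restricts $S$ severely \cite{Nguyen}. Sun--Xu recently found a fibration with $s=4$ in characteristic $5$, and they proved the classical Arakelov inequality for Hodge--Witt surfaces with $s\ge2$ \cite{SunXu}.

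The smallest value of \eqref{eq:logdeg} therefore requires $b=1$ and $s=1$. The first complex examples were found by Castorena--Mendes Lopes--Pirola \cite{CMP}. Catanese--Corvaja--Zannier gave further ones on products of curves \cite{CCZ}.

In the other direction, Buonerba--Bogomolov proved that every variety over a finite field is dominated by one that is fibered over a curve with a single singular fiber, and this fiber has a single ordinary double point \cite[Theorem~1]{BB}. Their base curve depends on the variety.

Call a pair $(C,\Sigma)$ over $\Fbar$ \emph{universal} if every surface over $\Fbar$ is dominated by the total space of a semistable fibration over $C$ that is smooth over $C-\Sigma$. The results above lead to the following question.

\begin{question}\label{q:main}
Is there a universal pair? If so, how small can $2b-2+s$ be?
\end{question}

Our first main result answers both parts.

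\begin{theorem}\label{thm:main}
Let $p$ be any prime and let $(E,o)$ be any elliptic curve over $\Fbar$. For every smooth projective surface $X$ over $\Fbar$, there are a smooth projective surface $S$, a separable morphism $S\to X$ of degree $4$, and a relatively minimal semistable fibration
\[
 f:S\longrightarrow E
\]
whose only singular fiber is $f^{-1}(o)$. The Kodaira--Spencer class of $f$ is nonzero. The same surface $S$ has such fibrations of arbitrarily large genus.
\end{theorem}

\begin{remark}\label{rem:optimal}
The value $2b-2+s=1$ is optimal. If $2b-2+s\le0$, every semistable fibration is isotrivial, so its total space is dominated by a product of curves. For every $p$, van Dobben de Bruyn constructed a surface over $\Fbar$ that is not dominated by any smooth proper variety that lifts to characteristic zero \cite{vDdB}. In particular it is not dominated by a product of curves.
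\end{remark}

Belyi's theorem characterizes the complex curves defined over $\overline{\mathbb Q}$ by the existence of a rigid map to a fixed base \cite{Belyi}. Gonz\'alez-Diez gave a version for complex surfaces by composing a Lefschetz pencil with a Belyi map \cite{GD}. Such a composite has disconnected fibers and multiple components. Our second main result is a Belyi theorem in which the map is a semistable fibration.

\begin{theorem}\label{thm:belyi}
Let $p$ be odd, let $(E,o)$ be an elliptic curve over $\Fbar$, and let $K\supset\Fbar$ be an algebraically closed field. For a smooth projective surface $X$ over $K$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $X$ is birational to a surface defined over $\Fbar$.
\item $X$ is birational to $S/G$, where $S\to E_K$ is a relatively minimal semistable fibration with nonzero Kodaira--Spencer class that is smooth over $E_K-\{o\}$, and $G$ is a finite group of automorphisms of the surface $S$.
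\end{enumerate}
In \textup{(ii)} one can always take $G=(\ZZ/2)^2$.
\end{theorem}

Both theorems come from a construction that does not depend on the dimension.

\begin{theorem}\label{thm:higher}
Let $(E,o)$ be an elliptic curve over $\Fbar$, and let $X$ be a smooth projective variety of dimension at least $2$ over $\Fbar$. There are a smooth projective variety $S$, a separable generically finite morphism $S\to X$ of degree $4$, and a morphism $f:S\to E$ with connected fibers that is smooth over $E-\{o\}$. The singularities of $f^{-1}(o)$ are ordinary double points.
\end{theorem}

The analogue for curves is a lemma of Bogomolov--Tschinkel \cite[\S2]{BT1}. They map a cover of the curve to $E$ and compose with an isogeny that kills the branch points, which are torsion. In higher dimension this step disconnects the fibers. We instead construct two maps $\phi,\psi:S\to E$ and put
\begin{equation}\label{eq:f-intro}
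 f=N\phi+M\psi,\qquad p^2\mid M,\qquad \gcd(N,M)=1.
\end{equation}
Multiplication by $M$ is inseparable, so $f$ has the same singular points as $\phi$. The condition $\gcd(N,M)=1$ keeps the fibers connected. All singular points lie over $o$ if $N$ kills their images under $\phi$ and $M$ kills their images under $\psi$. The main point is to arrange that these two sets of images have coprime orders.

Three ingredients have earlier sources. Adding $p$-th powers without changing a differential is the usual device in wild versions of Belyi's theorem; see \cite{Kedlaya}. Two maps to an elliptic curve are combined in the examples of \cite{CCZ}. Our statement on orders of points is a variant of results of Anderson--Indik and Bogomolov--Tschinkel \cite{AI,BT2}.

We next return to $\PP^1$ with four singular fibers, the case studied by Nguyen and Sun--Xu. This pair is not universal, but it dominates all surfaces once double components are allowed.

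\begin{theorem}\label{thm:four}
Let $X$ be a smooth projective surface over $\Fbar$, and let $\Sigma\subset\PP^1$ be any set of four points.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Suppose that $p$ is odd. There are a smooth projective surface $S'$, a morphism $S'\to X$ of degree $2$, and a non-isotrivial fibration $S'\to\PP^1$ whose singular fibers lie exactly over $\Sigma$. These fibers have normal crossings, and their components have multiplicity at most $2$.
\item If $X$ is dominated by a semistable fibration over $\PP^1$ that is smooth over $\PP^1-\Sigma$, then the Picard number of $X$ equals $b_2(X)$.
\end{enumerate}
\end{theorem}

Part (ii) follows quickly from known estimates \cite{Nguyen,SunXu}. It shows that the bound $2$ in part (i) is sharp.

As applications, we determine the universal pairs with $s\ge1$ and $2b-2+s\le2$, and we reduce the Tate conjecture for surfaces to fibrations over $(E,o)$. We do not settle the cases $C=\PP^1$ with $s\ge5$, or $s=0$.

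Section~\ref{sec:prelim} fixes notation and lists the results that we quote. Section~\ref{sec:lemmas} contains the lemmas behind \eqref{eq:f-intro}. Theorems~\ref{thm:main}, \ref{thm:belyi} and~\ref{thm:higher} are proved in Section~\ref{sec:proofs}, and Theorem~\ref{thm:four} in Section~\ref{sec:four}. The applications are in Section~\ref{sec:applications}, and the open cases are discussed in Section~\ref{sec:further}.

\section{Notation and preliminaries}\label{sec:prelim}

We put $k=\Fbar$. Varieties are integral, and they are defined over $k$ unless another field is named. A variety \emph{dominates} another of the same dimension if there is a dominant rational map from the first to the second.

\subsection{General conventions}

We fix an elliptic curve $(E,o)$ and a Weierstrass coordinate
\[
 x:E\longrightarrow\PP^1.
\]
In every characteristic, $x$ is separable of degree $2$, it is the quotient by $-1$, and $x^{-1}(\infty)=\{o\}$. Morphisms to $E$ are added by the group law. We write $\pi_1$ for the \'etale fundamental group and $\rho$ for the Picard number. The following facts are standard.
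\begin{enumerate}[label=\textup{(P\arabic*)}]
\item Every $k$-point of an abelian variety has finite order.
\item The group $\pi_1(E)$ is abelian. For a connected variety $V$ and morphisms $\phi,\psi:V\to E$, one has $(\phi+\psi)_*=\phi_*+\psi_*$ on $\pi_1(V)$.
\item A proper surjective morphism of varieties with connected fibers is surjective on $\pi_1$.
\item An effective ample divisor $H$ on a smooth projective variety $V$ of dimension at least $2$ is connected. Applied to the connected \'etale covers of $V$, this shows that $\pi_1(H)\to\pi_1(V)$ is surjective.
\end{enumerate}

\subsection{Semistable fibrations}

A \emph{fibration} $f:S\to C$ is a surjective morphism from a smooth projective surface to a smooth projective curve, with connected fibers and smooth generic fiber. We call it \emph{semistable} if the generic fiber has genus $g\ge2$ and all fibers are reduced nodal curves. It is \emph{relatively minimal} if its fibers contain no $(-1)$-curves.

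\begin{theorem}[Szpiro \cite{Szpiro1979,Szpiro1981}]\label{thm:szpiro}
Fix $C$, $\Sigma$ and $g\ge2$ over an algebraically closed field. Consider relatively minimal semistable fibrations $f:S\to C$ of genus $g$ that are smooth over $C-\Sigma$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $f$ is non-isotrivial, then $\omega_{S/C}$ is nef and big, and $2b-2+s>0$.
\item Up to isomorphism over $C$, only finitely many $f$ have nonzero Kodaira--Spencer class.
\end{enumerate}
\end{theorem}

If $C=E$, then $\omega_{S/E}=\omega_S$. Hence $S$ is of general type in case (i).

\subsection{Lefschetz fibrations}

Let $V$ be a smooth projective variety of dimension $n\ge2$, and let $h:V\to C$ be a morphism to a smooth projective curve. A \emph{critical point} of $h$ is a point at which $dh=0$, and its image is a \emph{critical value}. An \emph{ordinary double point} is a hypersurface singularity whose tangent cone is the cone over a smooth quadric.

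\begin{definition}
We call $h$ a \emph{Lefschetz map} if it has finitely many critical points and each is an ordinary double point of its fiber. Several critical points may lie in one fiber. A \emph{Lefschetz fibration} is a Lefschetz map with connected fibers.

A \emph{good pencil} on $V$ is a pencil of ample divisors whose base scheme is smooth of codimension $2$, such that the induced morphism $V'\to\PP^1$ on the blow-up of the base scheme is a Lefschetz fibration with at least one critical point.
\end{definition}

For $n=2$, the fibers of a Lefschetz map are reduced nodal curves.

\begin{lemma}\label{lem:good}
Let $H$ be very ample on $V$. For $m\gg0$, a general pencil in $|mH|$ is good.
\end{lemma}

\begin{proof}
By \cite[Exp.~XVII, Thm.~2.5]{SGA7}, a general pencil is a Lefschetz pencil. Its members are connected by (P4). If all members were smooth, the pencil would span a trivial subbundle of rank $2$ in the jet bundle $J^1(mH)$, which has rank $n+1$. Then $c_n(J^1(mH))=0$. This number is a polynomial in $m$ with leading term $(n+1)m^nH^n$, so it is nonzero for $m\gg0$.
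\end{proof}

\begin{lemma}\label{lem:basechange}
Let $h:V\to C$ be a Lefschetz fibration, and let $C'\to C$ be a finite morphism of smooth projective curves that is \'etale over the critical values of $h$. Then $W=V\times_CC'$ is a smooth projective variety, and $W\to C'$ is a Lefschetz fibration. Its critical points are the preimages of those of $h$.
\end{lemma}

\begin{proof}
Away from the critical values, $W\to C'$ is smooth. Near a critical value, both $W\to V$ and $C'\to C$ are \'etale. Hence $W$ is smooth, and the critical points are as stated. The fibers of $W\to C'$ are fibers of $h$. They are connected, so $W$ is connected.
\end{proof}

\section{Geometric and arithmetic lemmas}\label{sec:lemmas}

\subsection{Linear combinations of two maps}

In this subsection $S$ is a smooth projective variety of dimension at least $2$, and $\phi,\psi:S\to E$ are morphisms. We put $f=N\phi+M\psi$ for integers $N$ and $M$.

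\begin{lemma}\label{lem:local}
Suppose that $\phi$ is a Lefschetz map, that $p\nmid N$, and that $p^2\mid M$. Then $f$ is a Lefschetz map with the same critical points as $\phi$.
\end{lemma}

\begin{proof}
Let $z\in S$ be a closed point, and let $\mathfrak m$ be the maximal ideal of its completed local ring. Translating $\phi$ and $\psi$ only translates $f$, so we may assume that $\phi(z)=\psi(z)=o$. Let $t$ be a local parameter at $o$.

Multiplication by $p$ has zero differential, so $[p]^*t\in(t^2)$. Hence $[M]^*t\in(t^4)$ and $(M\psi)^*t\in\mathfrak m^4$. The formal group law of $E$ satisfies $\mathcal F(t_1,t_2)\equiv t_1\pmod{t_2}$, and $[N]^*t$ is a unit times $t$. Therefore
\begin{equation}\label{eq:jet}
 f^*t\equiv(N\phi)^*t=(\text{unit})\cdot\phi^*t\pmod{\mathfrak m^4}.
\end{equation}
Thus $f^*t\in\mathfrak m^2$ if and only if $\phi^*t\in\mathfrak m^2$. In that case the two quadratic parts differ by a nonzero scalar.
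\end{proof}

No hypothesis on the critical points of $\psi$ is needed here. The role of $\psi$ is to connect the fibers.

\begin{lemma}\label{lem:connected}
In Lemma~\ref{lem:local}, suppose in addition that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\gcd(N,M)=1$;
\item $\phi$ has connected fibers;
\item $\psi_*:\pi_1(F)\to\pi_1(E)$ is surjective for some smooth fiber $F$ of $\phi$.
\end{enumerate}
Then $f$ has connected fibers.
\end{lemma}

\begin{proof}
Let $S\to C\to E$ be the Stein factorization of $f$. If $C\to E$ were not \'etale at a point $c$, then $df$ would vanish along the fiber of $S\to C$ over $c$. This fiber has positive dimension, contrary to Lemma~\ref{lem:local}. Hence $C\to E$ is a connected \'etale cover. To see that it has degree one, it suffices to show that
\[
 I:=f_*\pi_1(S)
\]
is all of $\pi_1(E)$.

By (P2), $f_*=N\phi_*+M\psi_*$. The map $\phi$ is constant on $F$, so (c) gives $M\pi_1(E)\subset I$. It follows that $I$ contains
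\[
 N\phi_*(\gamma)=f_*(\gamma)-M\psi_*(\gamma)
\]
for every $\gamma\in\pi_1(S)$. By (b) and (P3), $\phi_*$ is surjective, so $N\pi_1(E)\subset I$. Now (a) gives $I=\pi_1(E)$.
\end{proof}

\subsection{Points of order prime to a given integer}

Stronger forms of the next lemma, for curves that generate the abelian variety, are in \cite{AI,BT2}. We give a short proof of the form that we use.

\begin{lemma}\label{lem:orders}
Let $A$ be an abelian variety, let $\Gamma$ be a smooth projective curve, and let $h:\Gamma\to A$ be a morphism whose image contains $0$. For every $M\ge1$, there are infinitely many $c\in\Gamma(k)$ such that the order of $h(c)$ is prime to $M$.
\end{lemma}

\begin{proof}
Choose $c_0$ with $h(c_0)=0$, and choose a finite field $\FF_q$ over which $A$, $\Gamma$, $h$ and $c_0$ are defined. By the \emph{$M$-part} of a finite abelian group we mean the subgroup of elements killed by a power of $M$.

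Let $M^e$ kill the $M$-part of $A(\FF_q)$. Choose $m$ such that all points of $A(k)$ killed by $M^{e+1}$ lie in $A(\FF_{q^m})$. Let $n$ be prime to $m$. A point of $A(\FF_{q^n})$ killed by $M^{e+1}$ is then defined over $\FF_{q^n}\cap\FF_{q^m}=\FF_q$, so it is killed by $M^e$. Hence $M^e$ kills the whole $M$-part of $A(\FF_{q^n})$, and
\begin{equation}\label{eq:Mpart}
 \text{the $M$-part of $A(\FF_{q^n})$ is contained in $A(\FF_q)$.}
\end{equation}

Let $\mathrm{Fr}$ be the $q$-Frobenius endomorphism of $A$. The isogeny $\mathrm{Fr}-1$ is \'etale. Thus
\[
 \{(c,Q)\in\Gamma\times A:\ h(c)=\mathrm{Fr}(Q)-Q\}
\]
is a finite \'etale cover of $\Gamma$ over $\FF_q$. Let $\Gamma'$ be its connected component through the rational point $(c_0,0)$. This is a smooth projective geometrically connected curve over $\FF_q$.

Let $(c,Q)\in\Gamma'(\FF_{q^n})$ with $n$ prime to $m$. By \eqref{eq:Mpart}, $\mathrm{Fr}-1$ kills the $M$-part of $A(\FF_{q^n})$. Hence $h(c)=\mathrm{Fr}(Q)-Q$ has order prime to $M$. By the Weil bound, $|\Gamma'(\FF_{q^n})|$ tends to infinity with $n$. Since $\Gamma'\to\Gamma$ is finite, we obtain infinitely many points $c$.
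\end{proof}

\begin{corollary}\label{cor:translate}
Let $T\subset k$ be a nonempty finite set and let $M\ge1$. There are infinitely many $a\in k$ such that every $P\in E(k)$ with $x(P)\in T+a$ has order prime to $M$.
\end{corollary}

\begin{proof}
Write $T=\{t_1,\dots,t_r\}$, and let $\alpha$ be an indeterminate. Choose a finite extension of $k(\alpha)$ over which $E$ has points $P_i$ with $x(P_i)=t_i+\alpha$. Let $\Gamma$ be the smooth projective curve with this function field. We obtain a finite morphism $\alpha:\Gamma\to\PP^1$ and a morphism
\[
 h=(P_1,\dots,P_r):\Gamma\longrightarrow E^r.
\]
At a pole of $\alpha$, every $P_i$ takes the value $o$. Hence Lemma~\ref{lem:orders} applies. For infinitely many $c$, the value $a=\alpha(c)$ is finite and all $P_i(c)$ have order prime to $M$. The points $P$ with $x(P)=t_i+a$ are $\pm P_i(c)$.
\end{proof}

\subsection{Pencils on a double cover}

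For surfaces we choose the pencil with more care. This will exclude rational curves from $S$, and for odd $p$ it will make $S$ Galois over $X$.

\begin{lemma}\label{lem:pencil}
Let $v:X'\to\PP^1$ be a Lefschetz fibration on a surface, and suppose that no branch value of $x$ is a critical value of $v$. Let $Y=X'\times_{\PP^1}E$, with projection $\psi:Y\to E$. Then $Y$ has a good pencil such that no member contains a component of a fiber of $\psi$. If $p$ is odd, it can be taken to be the pullback of a good pencil on $X'$.
\end{lemma}

\begin{proof}
The surface $Y$ is smooth by Lemma~\ref{lem:basechange}. We use the following count. Let $H$ be very ample on a smooth surface and let $m\ge2$. A subscheme of length $3$ imposes three independent conditions on $|mH|$, and a curve imposes at least three. Given a family of such subschemes or curves of dimension at most one, the divisors that contain one of them form a set of codimension at least $2$. A general pencil misses this set.

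Apply this on $Y$ to the components of the fibers of $\psi$. Together with Lemma~\ref{lem:good}, it gives the first assertion.

Now let $p$ be odd. The branch curve $D$ of $Y\to X'$ is a union of four smooth fibers of $v$. By the same count on $X'$, there is a good pencil on $X'$ with the following properties:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item no member contains a component of a fiber of $v$;
\item no member is singular at a point of $D$;
\item no member meets $D$ with multiplicity at least $3$ at a point.
\end{enumerate}
Since the pencil is general, we may also assume that it has no base point on $D$. Its pullback to $Y$ is a pencil of ample divisors with reduced finite base scheme. By (1), no member contains a component of a fiber of $\psi$.

The map $Y\to X'$ is \'etale outside $D$. Hence the members are nodal there, and at least one node occurs. It remains to examine a point of $D$. Choose formal coordinates $(w,z)$ on $X'$ and $(y,z)$ on $Y$, with $D=\{w=0\}$ and $w=y^2$. If the member through this point is transverse to $D$, its equation has a nonzero linear term in $z$, and its pullback is smooth. Otherwise (2) and (3) show that its equation is
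\[
 \lambda w+\mu z^2\pmod{(w^2,wz,z^3)},\qquad \lambda\mu\ne0.
\]
The pullback has quadratic part $\lambda y^2+\mu z^2$. This is a node because $p$ is odd. Finally, the members are connected by (P4), and only finitely many are singular because a general pencil has a smooth member transverse to $D$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

The following proposition is the common step. The order of the choices matters: $M$ is fixed first, the double cover is chosen after $M$, and $N$ is chosen last.

\begin{proposition}[Merging the singular fibers]\label{prop:merge}
Let $Y$ be a smooth projective variety of dimension at least $2$, and let $\psi:Y\to E$ be a surjective morphism with connected fibers. Let $u:Y'\to\PP^1$ be the Lefschetz fibration of a good pencil on $Y$, with $\infty$ not a critical value. Then there are $a\in k$ and coprime positive integers $M$ and $N_0$ with the following properties.
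\begin{enumerate}[label=\textup{(\roman*)}]
\item The fiber product
\[
 S=\{(y,P)\in Y'\times E:\ x(P)=u(y)+a\}
\]
is a smooth projective variety, and $S\to Y$ is separable of degree $2$.
\item The projection $\phi:S\to E$ is a Lefschetz fibration. No ramification point of $x$ is a critical value of $\phi$.
\item Write $\psi$ also for the composite $S\to Y\to E$. For every positive multiple $N$ of $N_0$ that is prime to $M$, the morphism
\[
 f_N=N\phi+M\psi:S\longrightarrow E
\]
is a Lefschetz fibration with the same critical points as $\phi$. Its set of critical values is $\{o\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Z'\subset Y'$ be the set of critical points of $u$, and put $T=u(Z')\subset k$. Both sets are finite and nonempty. By (P1), there is a positive multiple $M$ of $p^2$ that kills the image of $Z'$ under $Y'\to Y\to E$.

By Corollary~\ref{cor:translate}, we can choose $a$ such that $T+a$ contains no branch value of $x$ and all points of $x^{-1}(T+a)$ have order prime to $M$. Let $N_0$ be the least common multiple of these orders. Then $N_0$ is prime to $M$.

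Lemma~\ref{lem:basechange}, applied to $u+a$ and $x$, gives (i) and (ii). It also shows that the critical set $Z$ of $\phi$ is the preimage of $Z'$. Hence $Z$ is nonempty, and
\begin{equation}\label{eq:killed}
 N_0\,\phi(z)=o,\qquad M\psi(z)=o\qquad\text{for all }z\in Z.
\end{equation}

Let $N$ be as in (iii). It is prime to $p$ because $p\mid M$. By Lemma~\ref{lem:local}, $f_N$ is a Lefschetz map with critical set $Z$. By \eqref{eq:killed}, $f_N(Z)=\{o\}$.

A smooth fiber $F$ of $\phi$ maps isomorphically onto a member of the pencil, which is an ample divisor on $Y$. By (P4) and (P3), the composite
\[
 \pi_1(F)\longrightarrow\pi_1(Y)\xrightarrow{\ \psi_*\ }\pi_1(E)
\]
is surjective. Hence $f_N$ has connected fibers by Lemma~\ref{lem:connected}.
\end{proof}

We begin with the statement in arbitrary dimension.

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
By Lemma~\ref{lem:good}, a blow-up $X'$ of $X$ has a Lefschetz fibration $v:X'\to\PP^1$. After composing $v$ with an automorphism of $\PP^1$, we may assume that no branch value of $x$ is a critical value of $v$. Put
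\[
 Y=X'\times_{\PP^1}E.
\]
By Lemma~\ref{lem:basechange}, $Y$ is a smooth projective variety, and the projection $\psi:Y\to E$ has connected fibers. The morphism $Y\to X$ is separable of degree $2$. Choose a good pencil on $Y$ and apply Proposition~\ref{prop:merge}. Then $S\to X$ is separable of degree $4$, and $f=f_{N_0}$ has the required properties.
\end{proof}

We now specialize to surfaces.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Carry out the preceding construction with the pencil of Lemma~\ref{lem:pencil}. We first note that
\begin{equation}\label{eq:finite}
 (\phi,\psi):S\longrightarrow E\times E\quad\text{is finite.}
\end{equation}
Indeed, a curve contracted by $\phi$ maps isomorphically to a component of a member of the pencil on $Y$. By Lemma~\ref{lem:pencil}, $\psi$ is nonconstant on it. In particular, $S$ contains no rational curve.

Let $f=f_N$. Its fibers are connected, reduced and nodal, and $f^{-1}(o)$ is the only singular one. Every component of this fiber has geometric genus at least one. The fiber is either reducible or irreducible with a node, so its arithmetic genus $g$ is at least $2$. Thus $f$ is semistable. It is relatively minimal, and all its fibers are stable curves.

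Let $\mu:E\to\overline{\mathcal M}_g$ be the classifying morphism. In the versal deformation of $f^{-1}(o)$, a node has equation $z_1z_2=\tau$, where $\tau$ is one of the coordinates on the base \cite[\S1]{DM}. Since $S$ is smooth at the node, $\mu^*\tau$ is a local parameter at $o$. Hence $d\mu$ is nonzero at $o$, and therefore at the generic point of $E$. This says that the Kodaira--Spencer class is nonzero. In particular, $f$ is non-isotrivial.

It remains to show that the genus $g_N$ of $f_N$ is unbounded. By Theorem~\ref{thm:szpiro}(i), $K_S$ is nef and big. A curve orthogonal to $K_S$ would be a smooth rational curve, by the Hodge index theorem and adjunction. Hence $K_S$ is ample. Let $F_N$, $F_\phi$ and $F_\psi$ be the fiber classes of $f_N$, $\phi$ and $\psi$. Choose $c$ such that $cK_S-F_\psi$ is ample. On a fiber of $\psi$, the map $f_N$ is a translate of $N\phi$. Therefore
\[
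 c\,(2g_N-2)=cK_S\cdot F_N\ge F_\psi\cdot F_N=N^2\,F_\psi\cdot F_\phi\ge N^2,
\]
where the last inequality follows from \eqref{eq:finite}. Infinitely many $N$ are allowed in Proposition~\ref{prop:merge}, so $g_N$ is unbounded.
\end{proof}

\begin{remark}\label{rem:galois}
For odd $p$, we take the pencil on $Y$ to be the pullback of a good pencil on $X'$. Let $X''\to X'$ be the blow-up of its base points. Then $u$ and $v$ are both morphisms on $X''$, and
\begin{equation}\label{eq:galois}
 S=\{(\xi,P,Q)\in X''\times E\times E:\ x(P)=u(\xi)+a,\ \ x(Q)=v(\xi)\}.
\end{equation}
The maps $\phi$ and $\psi$ are the projections to $P$ and $Q$. The group $\{\pm1\}^2$ acts on $(P,Q)$, and the quotient of $S$ is $X''$.
\end{remark}

The Belyi theorem follows by combining this description with Szpiro's finiteness theorem.

\begin{proof}[Proof of Theorem~\ref{thm:belyi}]
Assume (i). Then $X$ is birational to $X_{0,K}$ for a smooth projective surface $X_0$ over $k$. Apply Theorem~\ref{thm:main} and Remark~\ref{rem:galois} to $X_0$, and extend scalars to $K$. This gives (ii) with $G=(\ZZ/2)^2$.

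Assume (ii). The stable model of $S\to E_K$ is defined over a finitely generated $k$-subalgebra $R\subset K$. Put $B=\operatorname{Spec}R$. After shrinking $B$, we have a stable curve
\[
 \mathcal C\longrightarrow E\times B
\]
that is smooth over $(E-\{o\})\times B$, and $\mathcal C_\beta\to E$ has nonzero Kodaira--Spencer class for every $\beta\in B(k)$.

By Theorem~\ref{thm:szpiro}(ii), the families $\mathcal C_\beta\to E$ fall into finitely many isomorphism classes. One class, say $\mathcal C_0\to E$, occurs for a Zariski dense set of $\beta$. The scheme of isomorphisms between $\mathcal C_0$ and the $\mathcal C_\beta$ over $E$ is of finite type over $B$, because these isomorphisms preserve the polarization given by the relative dualizing sheaf and a large multiple of a fiber. Its image in $B$ is constructible and dense, so it contains the generic point. Since $K$ is algebraically closed, $\mathcal C_K\cong\mathcal C_{0,K}$. Passing to minimal resolutions gives $S\cong S_{0,K}$ for a surface $S_0$ over $k$.

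The surface $S$ is of general type by Theorem~\ref{thm:szpiro}(i), so it has finitely many automorphisms \cite{MDLM}. Hence the automorphism scheme of $S_0$ has dimension zero, and all its $K$-points are $k$-points. Thus $G$ acts on $S_0$, and $S/G=(S_0/G)_K$. This proves (i).
\end{proof}

\section{Four singular fibers over $\PP^1$}\label{sec:four}

\subsection{Fibers with double components}

\begin{proof}[Proof of Theorem~\ref{thm:four}\textup{(i)}]
Choose a coordinate on $\PP^1$ with $\infty\in\Sigma$, and take $x:E\to\PP^1$ to be the double cover branched along $\Sigma$. Let $S$ be the surface \eqref{eq:galois}, and let $f=N\phi+M\psi$. The involution
\[
 \iota(\xi,P,Q)=(\xi,-P,-Q)
\]
satisfies $f\circ\iota=-f$. Its fixed locus is the preimage of $E[2]\times E[2]$, which is finite by \eqref{eq:finite}. Since $p$ is odd, $\iota$ acts as $-1$ on the tangent space at each fixed point. By Proposition~\ref{prop:merge}, $f$ is smooth at these points.

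Blow up the fixed points and take the quotient by $\iota$. We obtain a smooth projective surface $S'$ with a morphism of degree $2$ to $X$. The map $x\circ f$ descends to
\[
 f':S'\longrightarrow\PP^1.
\]
For $P\notin E[2]$, the fiber of $f'$ over $x(P)$ is isomorphic to the smooth curve $f^{-1}(P)$. Hence $f'$ is a non-isotrivial fibration that is smooth over $\PP^1-\Sigma$.

Let $e\in E[2]$, and choose a local parameter $t$ at $e$ with $[-1]^*t=-t$. Then $t^2$ is a local parameter at $x(e)$. The quotient map is \'etale away from the exceptional curves. There the fiber of $f'$ over $x(e)$ is twice a reduced nodal curve. In particular, this fiber is singular.

At a fixed point over $e$, complete $f^*t$ to a coordinate system on which $\iota$ acts as $-1$. The two charts of the blow-up have coordinates $(r,z)$ with $\iota(r,z)=(-r,z)$, and $f^*t$ equals $r$ on one chart and $rz$ on the other. The quotient has coordinates $(r',z)$ with $r'=r^2$, and the fiber has equation
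\[
 r'=0\qquad\text{or}\qquad r'z^2=0.
\]
Thus it has normal crossings and multiplicities at most $2$.
\end{proof}

\subsection{Reduced fibers}

\begin{proof}[Proof of Theorem~\ref{thm:four}\textup{(ii)}]
Let $S\to\PP^1$ be a semistable fibration of genus $g$ that is smooth over $\PP^1-\Sigma$. We claim that $\rho(S)=b_2(S)$. This property is unchanged by blow-ups, so we may assume that the fibration is relatively minimal.

If it is isotrivial, then it is smooth. It is then a product because $\PP^1$ is simply connected, and the claim is clear. Otherwise it has exactly four singular fibers \cite{Nguyen}. Let $A+4$ be the total number of their components, and let $G$ be the sum of the geometric genera of these components. The total number of nodes is $4g-G+A$. Hence
\[
 c_2(S)=-4(g-1)+(4g-G+A)=4-G+A.
\]
By \cite[Corollary~3.7]{SunXu}, $G\ge2b_1(S)$. The fiber components and an ample class give $\rho(S)\ge2+A$. Therefore
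\[
 b_2(S)=c_2(S)-2+2b_1(S)\le2+A\le\rho(S),
\]
which proves the claim.

Suppose that $S$ dominates $X$. After blowing up $S$, we have a generically finite morphism $\pi:S\to X$. On $\ell$-adic cohomology, $\pi_*\pi^*$ is multiplication by $\deg\pi$. Hence $H^2(X,\mathbb Q_\ell(1))$ is the image of $H^2(S,\mathbb Q_\ell(1))$, and it is spanned by divisor classes.
\end{proof}

For example, a product of two ordinary elliptic curves has $\rho\le4$ and $b_2=6$. It is therefore not dominated by a semistable fibration over $\PP^1$ with four singular fibers.

\section{Applications of the main theorem}\label{sec:applications}

\subsection{Universal pairs}

\begin{corollary}\label{cor:universal}
Let $(C,\Sigma)$ be a pair over $k$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\Sigma$ contains a fiber of a nonconstant morphism from $C$ to an elliptic curve, then $(C,\Sigma)$ is universal.
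\item If $s\ge1$ and $2b-2+s\le2$, then $(C,\Sigma)$ is universal if and only if $b=1$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), choose the origin of the elliptic curve $E$ below the given fiber. Pull back the stable curve $S\to E$ of Theorem~\ref{thm:main} to $C$. The minimal resolution of the pullback is a semistable fibration that is smooth over $C-\Sigma$, and it dominates $S$.

In (ii), either $b=1$, or $b=0$ and $s\le4$. The first case follows from (i). The second follows from Theorem~\ref{thm:four}(ii) and the example after its proof.
\end{proof}

\subsection{The Tate conjecture}

Let $S$ be a smooth projective surface over a finite field, fibered over a curve with smooth and geometrically connected generic fiber. The Tate conjecture for divisors on $S$ is equivalent to the Birch--Swinnerton-Dyer conjecture for the Jacobian of the generic fiber; see \cite{Ulmer}. Lefschetz pencils thus reduce the Tate conjecture to Jacobians over rational function fields, with an unbounded number of bad places. Theorem~\ref{thm:main} fixes the base curve and the bad place, and it keeps the reduction semistable.

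\begin{corollary}\label{cor:tate}
Fix an elliptic curve $(E,o)$ over $\FF_p$. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The Tate conjecture for divisors holds for all smooth projective surfaces over finite fields of characteristic $p$.
\item For every power $q$ of $p$, the Birch--Swinnerton-Dyer conjecture holds for the Jacobian of every curve of genus at least $2$ over $\FF_q(E)$ that has good reduction away from $o$ and semistable reduction at $o$.
\end{enumerate}
\end{corollary}

\begin{proof}
The equivalence recalled above, applied to a regular projective model, shows that (i) implies (ii). Assume (ii), and let $X$ be a geometrically connected smooth projective surface over a finite field. The morphisms $S\to X$ and $S\to E$ of Theorem~\ref{thm:main} are defined over a finite extension $\FF_q$. By (ii), the Tate conjecture holds for $S$ over $\FF_q$. The conjecture descends along dominant morphisms and along finite extensions of the ground field \cite{Tate}. Hence it holds for $X$.
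\end{proof}

\section{Further discussion}\label{sec:further}

\subsection{Relation to the Arakelov inequality}

For the fibrations $f_N:S\to E$, the three basic invariants are
\[
 \deg (f_N)_*\omega_{S/E}=\chi(\OO_S),\qquad K_{S/E}^2=K_S^2,\qquad \delta_{f_N}=c_2(S),
\]
where $\delta_{f_N}$ is the number of nodes. They do not depend on $N$, while the genus tends to infinity. Hence the classical inequality
\[
 \deg f_*\omega_{S/C}\le\frac g2(2b-2+s)
\]
holds for $f_N$ when $N$ is large. This is so even when $X$ is the surface of \cite{vDdB}, in which case $S$ does not lift to characteristic zero. Theorem~\ref{thm:main} therefore says nothing about the best coefficient in positive characteristic. It is a converse to the finiteness theorem: the list of fibrations over $(E,o)$ with nonzero Kodaira--Spencer class is finite in each genus, yet it dominates every surface over $k$.

\subsection{The remaining bases}

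The proof uses that $E$ is both a group and complete. On $\PP^1$, the analogues of \eqref{eq:f-intro} are $u+w^M$ and $u^Nw^M$ for a rational function $w$. The poles of $w$ then produce multiple components, and semistability is lost.

\begin{question}
Is there a universal pair with $C=\PP^1$?
\end{question}

By Theorem~\ref{thm:four}(ii), such a pair has $s\ge5$. Corollary~\ref{cor:universal} also leaves open the curves of genus at least $2$ that have no elliptic quotient.

Our construction moves the nodes into one fiber but does not remove them. It is not known whether every surface is dominated by a fibration with $s=0$, even if the base may vary. This is the two-dimensional case of the conjecture studied in \cite{BB}.

Finally, Lemma~\ref{lem:local} and (P1) both fail in characteristic zero, so our method does not reach the following question.

\begin{question}
Is every surface over $\overline{\mathbb Q}$ dominated by a semistable fibration over an elliptic curve with one singular fiber?
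\end{question}

\end{document}
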